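\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amscd,amsthm,bm,a4wide}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}\newcommand{\XX}{\mathbb X}
\newcommand{\cX}{\mathcal X}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\g}{\mathfrak g}\newcommand{\uu}{\mathfrak u}
\newcommand{\om}{{\bm\omega}}\newcommand{\vv}{\mathbf v}
\newcommand{\Gb}{\overline G}\newcommand{\IC}{\underline{\mathcal{IC}}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\PGL}{\mathrm{PGL}}
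\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Quiver varieties and tensor products of characters of $\GL_n(\F_q)$:\\
a short proof of Letellier's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(\cX_1,\dots,\cX_k)$ be a generic tuple of irreducible characters of
$\GL_n(\F_q)$ of admissible type. Letellier showed that
$\langle\cX_1\otimes\cdots\otimes\cX_k,1\rangle$ is the graded trace of a Weyl
group element on the intersection cohomology of a quiver variety. We give a
short proof. The two sides are obtained by applying the same average to two
class functions on a product of symmetric groups. It is enough to compare these
functions through their signed averages over Young subgroups, and these count
the same absolutely indecomposable systems of matrices and flags. The
non-vanishing criterion in terms of roots then follows from Kac's theorem.
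\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Multiplicities in tensor products}\label{intro1}

Fix integers $n,k\ge1$ and $g\ge0$. Put $G=\GL_n$, $\Gb=\PGL_n$ and
$\g=\mathfrak{gl}_n$. This paper is concerned with the numbers
\[
\langle\Lambda\otimes\cX_1\otimes\cdots\otimes\cX_k,1\rangle ,
\]
where the $\cX_i$ are irreducible characters of $G(\F_q)$ and $\Lambda$ is the
permutation character of $G(\F_q)$ acting on $\g(\F_q)^g$ by conjugation.

Each irreducible character has a \emph{type}. This is a multiset
$\omega=(d_1,\omega^1)\cdots(d_r,\omega^r)$, where the $d_j$ are positive
integers, the $\omega^j$ are non-zero partitions and
$\sum d_j|\omega^j|=n$. We follow the conventions of \cite{L1}, so that the
trivial character has type $(1,(1^n))$. Types and \emph{generic} tuples of
characters are recalled in \S\ref{genchar}. A \emph{multi-type} is a $k$-tuple
$\om$ of types, and it is \emph{split} if all the $d_j$ are $1$.

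List in any order the lengths $c_1,\dots,c_l$ of the columns of the diagrams of
the $\omega^j$, taking $d_j$ copies of $\omega^j$. To $\om$ one attaches a
quiver $\Gamma_\om$ with a dimension vector $\vv_\om$. There is a central vertex
of dimension $n$ carrying $g$ loops. Each of the $k$ types contributes a leg,
oriented towards the centre, with dimensions $n-c_1,\,n-c_1-c_2,\dots,c_l$.
Writing $(\,,\,)$ for the Cartan form, put
\begin{equation}\label{dom}
d_\om=2-(\vv_\om,\vv_\om)=(2g-2+k)n^2+2-\sum c^2,
\end{equation}
where $c$ runs over the column lengths of all $k$ types. Admissible multi-types
are defined in \S\ref{intro2}.

\begin{theorem}\label{roots}
For every multi-type $\om$ there is a polynomial $\HH_\om\in\Z[t]$ such that
$\langle\Lambda\otimes\cX_1\otimes\cdots\otimes\cX_k,1\rangle=\HH_\om(q)$ for
all $q$ and all generic tuples of type $\om$. It has the following properties.

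\noindent(a) It is non-zero exactly when $\vv_\om$ is a root of $\Gamma_\om$,
and equal to $1$ exactly when $\vv_\om$ is a real root.

\noindent(b) When non-zero, it is monic of degree $d_\om/2$. Its coefficients
are non-negative if $\om$ is admissible and split.
\end{theorem}

For admissible $\om$ this is due to Letellier \cite[Theorem 1.1.1]{L1}, who
treated unipotent types in \cite{L2}. He obtains it from the geometric formula
which is our main subject.

\subsection{Quiver varieties}\label{intro2}

Call a Levi subgroup $L=L_1\times\cdots\times L_k$ of $G^k$ \emph{standard} if
it contains the diagonal matrices. It is given by $k$ set partitions of
$\{1,\dots,n\}$, whose parts we call the \emph{blocks} of $L$. Let
$P=P_1\times\cdots\times P_k$ be a parabolic subgroup with Levi factor $L$, and
let $\uu_P$ be the Lie algebra of its unipotent radical. Let $\Sigma=\sigma+C$,
where $\sigma=(\sigma_i)$ lies in the centre $z_{\mathfrak l}$ of
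$\mathfrak l=\mathrm{Lie}\,L$ and $C$ is a nilpotent orbit of $\mathfrak l$.

We say that $\sigma$ is \emph{generic} if, whenever one picks $r\ge1$ of the $n$
diagonal entries of each $\sigma_i$, the sum of the $kr$ chosen entries is zero
if and only if $r=n$. This is the condition of \cite[\S5.1]{L1}, written in
terms of eigenvalues, and we assume that it holds. For
$(A,B,X)\in\g^g\times\g^g\times\g^k$ put
$m(A,B,X)=\sum_j[A_j,B_j]+\sum_iX_i$. Over $\C$, define
\begin{align*}
\XX_{L,P,\Sigma}&=\{(X,hP)\in\g^k\times G^k/P\mid
   h^{-1}Xh\in\overline\Sigma+\uu_P\},\\
\cV_{L,P,\Sigma}&=\{(A,B,X,hP)\in\g^{2g}\times\XX_{L,P,\Sigma}\mid m(A,B,X)=0\},
\qquad \cQ_{L,P,\Sigma}=\cV_{L,P,\Sigma}/\Gb .
\end{align*}

The Jordan form of $C$ assigns a partition $\lambda^b$ to each block $b$. Let
$W(L,C)$ and $W(L,\Sigma)$ be the stabilizers of $C$ and $\Sigma$ in
$N_{G^k}(L)/L$. An element $w\in W(L,C)$ permutes the blocks of each $L_i$.
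Recording a pair $(d,\lambda^b)$ for each cycle, where $d$ is its length and $b$
is one of its blocks, we get the multi-type of $(L,C,w)$. Every multi-type is
obtained in this way. It is \emph{admissible} if it can be obtained with
$w\in W(L,\Sigma)$ and $\sigma$ generic.

If non-empty, $\cQ_{L,P,\Sigma}$ has pure dimension $d_\om$, and Springer theory
makes $W(L,\Sigma)$ act on its compactly supported intersection cohomology (see
\S\ref{action}). The following is the main theorem of \cite{L1}, where it
appears as Theorems 1.2.2 and 7.4.1.

\begin{theorem}[Letellier]\label{main}
Let $\sigma$ be generic, let $w\in W(L,\Sigma)$, and let $\om$ be the multi-type
of $(L,C,w)$. Then $IH_c^i(\cQ_{L,P,\Sigma})=0$ for odd $i$. For every finite
field $\F_q$ and every generic tuple $(\cX_1,\dots,\cX_k)$ of type $\om$,
\[
\sum_i\Tr\big(w\mid IH_c^{2i}(\cQ_{L,P,\Sigma})\big)\,q^i
=q^{d_\om/2}\,\langle\Lambda\otimes\cX_1\otimes\cdots\otimes\cX_k,1\rangle .
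\]
\end{theorem}

\subsection{The proof and earlier work}

Put $W=(S_n)^k$ and let $W_M\subset W$ be the stabilizer of $\sigma$. A triple
$(L,C,w)$ defines a weighted average $f\mapsto[f]_{L,C,w}$ of class functions.
Up to the factor $q^{d_\om/2}$, the left side of Theorem \ref{main} is this
average of a class function $\Psi$ on $W_M$ which depends only on $\sigma$. The
right side is the same average of a class function $\Phi$ on $W$. To prove that
$\Psi=\Phi|_{W_M}$ it suffices to compare the averages with $C=0$ and $w=1$. In
that case the variety is nonsingular, the character is a permutation character
times a linear character, and the comparison is linear algebra.

The proof in \cite{L1} computes the Frobenius traces of intersection complexes
by means of the commutation of Fourier transform with Deligne--Lusztig
induction, and extends Katz's theorem to intersection cohomology. It also uses
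the identification of $\cQ_{L,P,\Sigma}$ with a Nakajima variety,
Crawley-Boevey's non-emptiness and irreducibility theorems, and a
Hall--Littlewood generating series. A second approach to traces of this kind
goes through the monodromy action of the Weyl group; see Hausel, Letellier and
Rodriguez-Villegas \cite{HLR3} and Letellier \cite{L2}. It relies on
hyperk\"ahler geometry, on transporting the action to positive characteristic,
and on a Fourier transform. One must then still compare the monodromy and
Springer actions, for which see Ballandras \cite{Bal}. None of these steps is
needed here.

We take for granted the two results that underlie the definitions of the two
sides, namely the Springer decomposition (\ref{springer}) and the
Lusztig--Srinivasan formula (\ref{LS}). Beyond these, the proof of Theorem
\ref{main} uses Katz's theorem for ordinary cohomology and general facts on
Deligne--Lusztig characters, quotients, perverse sheaves and weights.

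Our contribution is the reduction described above. The arguments that complete
it are adapted from earlier work, and we give them in full. The point count in
Lemma \ref{count}(b) and the degeneration in \S\ref{purity} follow
Crawley-Boevey and Van den Bergh \cite{CBV}, Nakajima's appendix to that paper,
and Crawley-Boevey \cite[Theorem 3.3]{CB}. The orbit count in Lemma
\ref{count}(a) follows a remark of Letellier \cite[\S2.2]{L3}. M\"obius
inversion for generic characters comes from \cite[\S4.2]{HLR1}, where the split
semisimple case of the formula was first proved; its relation with Kac
polynomials is in \cite{HLR2}. Lemma \ref{smooth} is a version with parameters
of the familiar fact that a moment map is submersive where the group acts
freely.

\section{Preliminaries on symmetric groups and flags}

\subsection{Averages of class functions}\label{averages}

For a partition $\lambda$ of $r$, let $V_\lambda$ be the irreducible
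$S_r$-module with character $\chi^\lambda$, labelled so that $V_{(r)}$ is
trivial. Let $\varepsilon$ be the sign character of $W$.

The Weyl group of a standard Levi subgroup $L$ is the Young subgroup
$W_L=\prod_bS_{|b|}\subset W$, and a nilpotent orbit $C$ gives the $W_L$-module
$V_C=\bigotimes_bV_{\lambda^b}$. We embed $W(L,C)$ in $W$ by using increasing
bijections between blocks. The group $W_L\rtimes W(L,C)$ acts on $V_C$, with
$W(L,C)$ permuting the tensor factors. Let $\tilde\chi_C$ be the character of
this action. Suppose that the $j$-th cycle of $w$ on the blocks has length $d_j$
and contains the block $b_j$. The usual formula for the trace of a cyclic
permutation of tensor factors reads
\begin{equation}\label{wreath}
\tilde\chi_C(x)=\prod_j\chi^{\lambda^{b_j}}(y_j),\qquad
x\in W_Lw,\quad y_j=x^{d_j}|_{b_j}.
\end{equation}

For a function $f$ from $W_Lw$ to a $\Q$-vector space, put
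\[
[f]_{L,C,w}=\frac1{|W_L|}\sum_{x\in W_Lw}\tilde\chi_C(x)f(x).
\]
When $f$ is a class function on $W$, this depends only on the multi-type of
$(L,C,w)$. For $C=0$ and $w=1$ we write
\[
[f]_L=\frac1{|W_L|}\sum_{x\in W_L}\varepsilon(x)f(x).
\]

\begin{lemma}\label{young}
Let $M$ be a standard Levi subgroup and $f$ a class function on $W_M$. If
$[f]_L=0$ for all standard $L\subset M$, then $f=0$.
\end{lemma}

\begin{proof}
Otherwise choose $x$ with $f(x)\ne0$ having as many cycles as possible, and let
the blocks of $L$ be the orbits of $x$. An element of $W_L$ is either conjugate
to $x$ in $W_L$ or has more cycles. Hence $[f]_L$ is a non-zero multiple of
$f(x)$.
\end{proof}

\subsection{Generic eigenvalues}

Let $K$ be a perfect field. For the pairing $\Tr(ab)$ on $\g(K)$ we have
\begin{equation}\label{orth}
[\g,Y]^\perp=\{b\mid[b,Y]=0\}\quad(Y\in\g),\qquad
\uu_{P_i}^\perp=\mathrm{Lie}\,P_i .
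\end{equation}
Call a unital algebra $E$ of matrices over $K$ \emph{absolutely local} if each
of its elements is the sum of a scalar and a nilpotent matrix.

We regard $hP\in(G^k/P)(K)$ as a tuple of increasing flags
$\cF_1,\dots,\cF_k$ in $K^n$. The graded pieces $\gr_j\cF_i$ correspond to the
blocks of $L_i$, and we write $s_{ij}$ for the entry of $s\in z_{\mathfrak l}(K)$
on the corresponding block. For a matrix $b$ preserving all the flags, put
\[
\tau_s(b)=\sum_i\Tr(b\,h_is_ih_i^{-1})=\sum_{i,j}s_{ij}\Tr(b\mid\gr_j\cF_i).
\]

\begin{lemma}\label{local}
Let $s$ be generic and let $E$ be a unital algebra of matrices preserving the
flags. Then $\tau_s$ vanishes on $E$ if and only if $E$ is absolutely local.
\end{lemma}

\begin{proof}
The form $\tau_s$ vanishes on nilpotent elements, and on scalars by genericity.
If $E$ is not absolutely local, some element of $E$ has two distinct eigenvalues
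in $\overline K$. The projector $e$ onto one of its generalized eigenspaces lies
in $E\otimes\overline K$ and has rank $r$ with $0<r<n$. Then $\tau_s(e)$ is a
sum of $r$ diagonal entries of each $s_i$, so it is not zero.
\end{proof}

\section{Comet-shaped quiver varieties}

In this section we work over $\C$ and fix a generic $\sigma$. Put
$M=C_{G^k}(\sigma)$. We omit the subscripts $L,P,\Sigma$ when they are clear.

\subsection{Smooth base change and Weyl group action}\label{action}

We write $\IC_Y$ for the perverse intersection complex of an equidimensional
variety $Y$. For $\chi\in\mathrm{Irr}\,W_M$, let $C_\chi$ be the nilpotent orbit
of $\mathrm{Lie}\,M$ whose module $V_\chi=V_{C_\chi}$ affords $\chi$, and let
$\cO_\chi$ be the $G^k$-orbit containing $\sigma+C_\chi$. Let $p:\XX\to\g^k$ be
the projection. Springer theory, in the form given by Borho--MacPherson
\cite[\S3]{BM} and Lusztig \cite[\S2]{Lu} and recalled in \cite[\S6.4]{L1},
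states that
\begin{equation}\label{springer}
p_*\IC_\XX\simeq\bigoplus_{\chi\in\mathrm{Irr}\,W_M}
A_\chi\otimes\IC_{\overline\cO_\chi},\qquad
A_\chi=\mathrm{Hom}_{W_L}(V_C,V_\chi).
\end{equation}
The group $W(L,\Sigma)=W(L,C)\cap W_M$ acts on $A_\chi$ through its actions on
$V_C$ and $V_\chi$. Composing $w$ with the projector onto the $W_L$-invariants
of $\mathrm{Hom}(V_C,V_\chi)$, and using that $\tilde\chi_C$ is real, we find
\begin{equation}\label{traceA}
\Tr(w\mid A_\chi)=[\chi]_{L,C,w}.
\end{equation}

Let $U\subset m^{-1}(0)$ be the open set of tuples $(A,B,X)$ having no common
invariant subspace other than $0$ and $\C^n$. Such tuples have closed
$\Gb$-orbits and trivial stabilizers, so $U\to U/\Gb$ is a principal bundle
\cite{Luna}. Put $\mathfrak h=\{X\in\g^k\mid\sum\Tr X_i=0\}$.

\begin{lemma}\label{smooth}
The map $f:G^k\times U\to\mathfrak h$, $(\gamma,A,B,X)\mapsto\gamma^{-1}X\gamma$,
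is smooth of relative dimension $(k+2g-1)n^2+1$.
\end{lemma}

\begin{proof}
Setting $Y=\gamma^{-1}X\gamma$ identifies $G^k\times U$ with an open subset of
the zero scheme of
\[
G^k\times\g^{2g}\times\mathfrak h\to\mathfrak{sl}_n,\qquad
(\gamma,A,B,Y)\mapsto m(A,B,\gamma Y\gamma^{-1}),
\]
and $f$ with the projection to $Y$. For fixed $Y$, the differential of the
displayed map has image $\sum_j([\g,A_j]+[\g,B_j])+\sum_i[\g,X_i]$. By
(\ref{orth}) and Schur's lemma, the orthogonal of this space consists of the
scalars. The image is therefore $\mathfrak{sl}_n$, and the Jacobian criterion
applies.
\end{proof}

At a point of $\cV$, each $X_i$ has the same eigenvalues as $\sigma_i$. On a
common invariant subspace, the traces of the $X_i$ add up to zero because $m=0$.
By genericity, $(A,B,X)$ lies in $U$. Thus $\cV$ is projective over $U$. By
\cite[Proposition 7.1]{MFK}, the quotient $\cV\to\cQ$ exists and is the
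pull-back of $U\to U/\Gb$ along a proper map $\rho:\cQ\to U/\Gb$. Let
$\cQ_\chi\subset U/\Gb$ be the closed subvariety defined by
$X\in\overline\cO_\chi$.

\begin{proposition}\label{decomp}
The varieties $\cQ$ and $\cQ_\chi$ are equidimensional, and $\cQ$ is empty or of
dimension $d_\om$. We have
$\rho_*\IC_\cQ\simeq\bigoplus_\chi A_\chi\otimes\IC_{\cQ_\chi}$.
\end{proposition}

\begin{proof}
Consider the diagram
\[
\begin{CD}
\XX @<<< G^k\times\cV @>>> \cQ\\
@VpVV @VVV @VV{\rho}V\\
\mathfrak h @<f<< G^k\times U @>{\pi}>> U/\Gb
\end{CD}
\]
whose upper left arrow is
$(\gamma,A,B,X,hP)\mapsto(\gamma^{-1}X\gamma,\gamma^{-1}hP)$. Both squares are
Cartesian, the horizontal arrows are smooth, and
$f^{-1}(\overline\cO_\chi)=\pi^{-1}(\cQ_\chi)$. This gives equidimensionality.
Since $\pi$ has relative dimension $(k+1)n^2-1$, every component of $\cQ$ has
dimension
\begin{equation}\label{dim}
(2g-2)n^2+2+\dim\XX=(2g-2)n^2+2+2\dim\uu_P+\dim C .
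\end{equation}
This number is even. It equals $d_\om$ because $\dim C=\dim L-\sum c^2$ in the
notation of (\ref{dom}).

Write $f^\dagger$ and $\pi^\dagger$ for the pull-backs shifted by the relative
dimensions. Shifted smooth pull-back preserves intersection complexes, so proper
base change and (\ref{springer}) give
\[
\pi^\dagger\rho_*\IC_\cQ\simeq f^\dagger p_*\IC_\XX
\simeq\pi^\dagger\Big(\bigoplus_\chi A_\chi\otimes\IC_{\cQ_\chi}\Big).
\]
The map $\pi$ is smooth and surjective with connected fibres. Hence
$\pi^\dagger$ detects perversity and is fully faithful on perverse sheaves
\cite[4.2.4--4.2.5]{BBD}, and we may cancel it.
\end{proof}

The action of $W(L,\Sigma)$ on $IH_c^*(\cQ)$ is by definition the one induced,
through this decomposition, by its action on the $A_\chi$ \cite[\S7.1]{L1}. Put
\[
\Pi^w(Y)=\sum_i\Tr\big(w\mid IH_c^{i+\dim Y}(Y)\big)\,t^{i/2},
\qquad
\Psi=\sum_{\chi\in\mathrm{Irr}\,W_M}\Pi^1(\cQ_\chi)\,\chi ,
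\]
with $\Pi^w(\emptyset)=0$. The class function $\Psi$ on $W_M$ depends only on
$\sigma$. Proposition \ref{decomp} and (\ref{traceA}) show that
\begin{equation}\label{geom}
\Pi^w(\cQ_{L,P,\Sigma})=[\Psi]_{L,C,w}
\end{equation}
for all standard $L\subset M$, all $P$ and $C$, and all $w\in W(L,\Sigma)$.

\subsection{Purity in the nonsingular case}\label{purity}

\begin{proposition}\label{pure}
If $C=0$, then $\cQ$ is nonsingular and $H_c^i(\cQ)$ is pure of weight $i$ for
all $i$.
\end{proposition}

\begin{proof}
Put $\mathbb A=\C\times\g^{2g+k}$ and consider the closed subscheme
\[
Z=\{(z,A,B,X,hP)\in\mathbb A\times G^k/P\mid
h^{-1}Xh\in z\sigma+\uu_P,\ m(A,B,X)=0\}.
\]
Its fibre over $z=1$ is $\cV$.

In the trace-zero hyperplane of $z_{\mathfrak l}$, the non-generic elements form
a finite union of rational subspaces. These are proper because they miss
$\sigma$. Hence there is a generic $a\in z_{\mathfrak l}$ with integer entries
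such that $a_{i1}<a_{i2}<\cdots$ for each $i$. The line bundle
$\cL=\bigotimes_{i,j}\det(\gr_j\cF_i)^{a_{ij}}$ on $G^k/P$ is ample, and it is
$\Gb$-linearized since $\tau_a(1)=0$. Let $Z^{ss}$ be the semistable locus for
$\cL$ and let $N$ be the GIT quotient. It is projective over
$S=\mathrm{Spec}\,\C[\mathbb A]^{\Gb}$.

\emph{Step 1: the map $z:N\to\C$ is smooth.} At a point of $Z^{ss}$, let $E$ be
the algebra of matrices that preserve the flags and commute with all
$A_j,B_j,X_i$. The stabilizer in $G$ is $E^\times$, and its Lie algebra $E$ acts
on the fibre of $\cL$ by $\tau_a$. Some invariant section of a positive power of
$\cL$ is non-zero at the point, so $\tau_a|_E=0$. By Lemma \ref{local}, the
stabilizer $E^\times/\C^\times$ in $\Gb$ is unipotent.

A closed orbit in $Z^{ss}$ is affine, so its stabilizers are also reductive by
Matsushima's theorem, and hence trivial. A non-closed orbit would have a closed
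orbit of smaller dimension in its closure, which is now impossible. Thus $E=\C$
everywhere on $Z^{ss}$, and $Z^{ss}\to N$ is a principal $\Gb$-bundle
\cite{Luna}.

The first condition in the definition of $Z$ defines a variety which is smooth
over the $z$-line, and on which $m$ takes values in $\mathfrak{sl}_n$. With $z$
fixed, we may vary $A$ and $B$, conjugate each pair $(X_i,\cF_i)$, and add to
$X_i$ an element of $h_i\uu_{P_i}h_i^{-1}$. By (\ref{orth}), the orthogonal of
the image of these tangent vectors under $dm$ is $E=\C$. So $Z^{ss}$ is smooth
over the $z$-line, and so is $N$.

\emph{Step 2: the fibre of $N$ over $1$ is $\cQ$.} We must show that each
$v\in\cV$ is semistable. Its image in $\mathbb A$ lies in $\{1\}\times U$, and
therefore has a closed orbit isomorphic to $\Gb$. The orbit of $v$ is the graph
of a morphism from that orbit to $G^k/P$. It is thus also closed and isomorphic
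to $\Gb$, and $\cL$ has a nowhere vanishing invariant section on it. By Serre's
vanishing theorem, a power of this section extends to $\mathbb A\times G^k/P$.
The Reynolds operator makes the extension invariant. In particular, by Step 1,
$\cQ$ is nonsingular.

\emph{Step 3: weights.} Scaling on $\mathbb A$ induces actions of $\C^\times$ on
$N$ and $S$, and contracts $S$ to a point. A variety with a proper equivariant
map to such a cone has the same cohomology as its central fibre \cite{Sp}. As
that fibre is complete, its $H^i$ has weights $\le i$ \cite{De}. This applies to
$N$ and to the smooth divisor $N_0=\{z=0\}$. Scaling also gives
$N-N_0\simeq\C^\times\times\cQ$. In the Gysin sequence
\[
H^{i+1}(N)\longrightarrow H^{i+1}(\C^\times\times\cQ)\longrightarrow H^i(N_0)(-1)
\]
the outer terms have weights $\le i+2$, and the middle term contains
$H^i(\cQ)(-1)$. So $H^i(\cQ)$ has weights $\le i$. It has weights $\ge i$ since
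$\cQ$ is nonsingular. Poincar\'e duality completes the proof.
\end{proof}

\section{Characters of finite general linear groups}

Here $G$ is taken over $\overline\F_q$, with its standard Frobenius map $F$. We
write $Z_H$ for the centre of $H$. For $x=(x_i)\in W$, we let
$T_x=T_{x_1}\times\cdots\times T_{x_k}$ be an $F$-stable maximal torus of $G^k$
of type $x$, and $R^G_{T_{x_i}}$ denotes Deligne--Lusztig induction.

\subsection{Generic characters}\label{genchar}

Let $L'=\prod L'_i$ be an $F$-stable Levi subgroup of $G^k$. A linear character
$\theta=(\theta_i)$ of $L'^F$ is \emph{generic} if the following holds. For every
$F$-stable Levi subgroup $H$ of $G$ and all $h_i\in G^F$ with
$Z_H\subset h_iL_i'h_i^{-1}$, the character
\begin{equation}\label{Theta}
\Theta:Z_H^F\to\C^\times,\qquad s\mapsto\prod_i\theta_i(h_i^{-1}sh_i)
\end{equation}
is trivial if and only if $H=G$. The restriction of a generic character to an
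$F$-stable maximal torus of $L'$ is again generic.

Let $\om$ be the multi-type of $(L,C,w)$, and let $L_w$ be the $F$-stable Levi
subgroup obtained by twisting $L$ by $w$. By Lusztig and Srinivasan \cite{LS}, a
tuple of irreducible characters of type $\om$ is given by a regular linear
character $\theta$ of $L_w^F$, and
\begin{equation}\label{LS}
\cX_1\otimes\cdots\otimes\cX_k=\frac1{|W_L|}\sum_{x\in W_Lw}
\tilde\chi_C(x)\,\varepsilon(x)\prod_iR^G_{T_{x_i}}(\theta_i),
\end{equation}
where the tori $T_x$ are taken inside $L_w$. The tuple is called \emph{generic}
if $\theta$ is. These are the definitions of \cite[\S\S6.6, 6.8]{L1}. The
coefficient in (\ref{LS}) is written there as
$\epsilon_{G^k}\epsilon_{L_w}\tilde\varphi(x)$, where $\tilde\varphi$ is given by
(\ref{wreath}) for the dual partitions and
$\epsilon_H=(-1)^{\F_q\text{-rank}(H)}$. The two expressions agree, since
$\epsilon_{G^k}\epsilon_{L_w}=\varepsilon(w)$ and
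$\tilde\varphi(vw)=\varepsilon(v)\tilde\chi_C(vw)$ for $v\in W_L$.

\begin{example}\label{alpha}
Suppose that $n$ divides $q-1$, and let $\alpha$ be a character of $\F_q^\times$
of order $n$. Then $(\alpha\circ\det,1,\dots,1)$ is a generic character of
$(G^k)^F$. Indeed, it is trivial on scalars. If
$H^F\simeq\prod_j\GL_{r_j}(\F_{q^{e_j}})$ and $H\neq G$, then $r_1<n$. By
surjectivity of the norm, $\det(Z_H^F)$ contains all $r_1$-th powers in
$\F_q^\times$, and $\alpha^{r_1}\ne1$.
\end{example}

\subsection{Multiplicities}

\begin{proposition}\label{Phi}
There is a class function $\Phi:W\to\Q(t)$ such that, for every $q$, every
$x\in W$ and every generic character $\theta$ of $T_x^F$,
\[
\Phi(x)(q)=\varepsilon(x)\Big\langle\Lambda\prod_iR^G_{T_{x_i}}(\theta_i),1\Big\rangle .
\]
\end{proposition}

\begin{proof}
Let $su$ be the Jordan decomposition of an element of $G^F$ and put $H=C_G(s)$.
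Then $\Lambda(su)=q^{g\dim C_H(u)}$. The character formula
\cite[Theorem 4.2]{DL} reads
\[
R_T^G(\theta_i)(su)=\frac1{|H^F|}\sum_{h\in G^F,\ hTh^{-1}\subset H}
Q^H_{hTh^{-1}}(u)\,\theta_i(h^{-1}sh),\qquad T=T_{x_i},
\]
where $Q$ denotes a Green function. Write $r_i(H,u)$ for the right side with
$\theta_i$ replaced by $1$.

Expand the inner product and fix $H$, $u$ and $h_1,\dots,h_k$. What remains is
the sum of the character $\Theta$ of (\ref{Theta}) over those $s\in Z_H^F$ with
$C_G(s)=H$. For each $F$-stable Levi subgroup $H'\supset H$, genericity gives
\[
\sum_{s\,:\,C_G(s)\supset H'}\Theta(s)=\sum_{s\in Z_{H'}^F}\Theta(s)=
\begin{cases}q-1&\text{if }H'=G,\\0&\text{otherwise.}\end{cases}
\]
The remaining sum is therefore $(q-1)\mu(H,G)$, where $\mu$ is the M\"obius
function of the poset of $F$-stable Levi subgroups. So the inner product equals
\begin{equation}\label{explicit}
\frac{q-1}{|G^F|}\sum_{(H,u)}\mu(H,G)\,q^{g\dim C_H(u)}\prod_ir_i(H,u),
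\end{equation}
the sum being over $F$-stable Levi subgroups $H$ and unipotent $u\in H^F$. This
does not involve $\theta$, and depends only on the conjugacy class of $x$.

It remains to see that (\ref{explicit}) is a rational function of $q$. For every
$q$, the $G^F$-classes of pairs $(H,u)$ are indexed by the types. For a fixed
type, the size of the class is a rational function of $q$ with no pole at a prime
power, while $\mu(H,G)$ and $\dim C_H(u)$ are constant. Finally,
\[
r_i(H,u)=\sum_T\,[N_G(T)^F:N_H(T)^F]\;Q_T^H(u),
\]
where $T$ runs over the $H^F$-classes of tori in $H$ that are $G^F$-conjugate to
$T_{x_i}$. The index set and the indices are determined by the Weyl groups and
do not depend on $q$. The Green functions are polynomials in $q$ \cite{Gr}.
\end{proof}

For the multi-type $\om$ of $(L,C,w)$, define $\HH_\om=[\Phi]_{L,C,w}\in\Q(t)$.
By (\ref{LS}) and Proposition \ref{Phi}, every generic tuple of type $\om$
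satisfies
\begin{equation}\label{char}
\langle\Lambda\otimes\cX_1\otimes\cdots\otimes\cX_k,1\rangle
=[\Phi]_{L,C,w}(q)=\HH_\om(q).
\end{equation}

\section{Poincar\'e polynomials and multiplicities}

\subsection{A counting lemma}

Let $P$ be a parabolic subgroup with standard Levi factor $L$, and let $d$ be
the number (\ref{dim}) for $C=0$. Put $\cY=\g(\F_q)^g\times(G^k/P)(\F_q)$. For
$y=(A,hP)\in\cY$, let $E_y\subset\g(\F_q)$ be the algebra of matrices that
commute with the $A_j$ and preserve the flags. The stabilizer of $y$ in $G^F$ is
$E_y^\times$. Let $a_P(q)$ be the number of $G^F$-orbits of points $y$ for which
$E_y$ is absolutely local.

\begin{lemma}\label{count}
(a) If $n$ divides $q-1$, then $[\Phi]_L(q)=a_P(q)$.

\noindent(b) If $\sigma\in z_{\mathfrak l}(\F_q)$ is generic, then
$|\cV_{L,P,\{\sigma\}}(\F_q)|=|\Gb(\F_q)|\,q^{d/2}a_P(q)$.
\end{lemma}

\begin{proof}
(a) Compute $\Phi(x)(q)$ with the character of Example \ref{alpha}. We have
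$R_T^G(\alpha\circ\det)=(\alpha\circ\det)R_T^G(1)$. The average of
$R^G_{T_{x_i}}(1)$ over $x_i\in W_{L_i}$ is the permutation character of
$(G/P_i)(\F_q)$ \cite[Chapters 11--12]{DM}. Hence
\[
[\Phi]_L(q)=\frac1{|G^F|}\sum_{b\in G^F}\alpha(\det b)\,|\cY^b|
=\frac1{|G^F|}\sum_{y\in\cY}\ \sum_{b\in E_y^\times}\alpha(\det b).
\]
This is the number of orbits on whose stabilizers $\alpha\circ\det$ is trivial.
If $E_y$ is absolutely local, all the determinants are $n$-th powers and the
character is trivial. If not, $E_y$ contains a non-scalar semisimple element
$s$. With $H=C_G(s)\neq G$ we then have $Z_H^F=\F_q[s]^\times\subset E_y^\times$,
and the character is non-trivial by Example \ref{alpha}.

(b) The points of $\cV(\F_q)$ above $y$ are the solutions
$B_j\in\g(\F_q)$, $N_i\in h_i\uu_{P_i}(\F_q)h_i^{-1}$ of the linear system
\[
\sum_j[A_j,B_j]+\sum_iN_i=-\sum_ih_i\sigma_ih_i^{-1}.
\]
By (\ref{orth}), the image of the left side is $E_y^\perp$. The system is thus
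solvable if and only if $\tau_\sigma$ vanishes on $E_y$. By Lemma \ref{local},
this means that $E_y$ is absolutely local. In that case the number of solutions
is
\[
q^{gn^2+\dim\uu_P-n^2}|E_y|=q^{d/2-1}|E_y|=q^{d/2}\,\frac{|E_y^\times|}{q-1}.
\]
The orbit of $y$ has $|G^F|/|E_y^\times|$ elements, so it contributes
$q^{d/2}|\Gb(\F_q)|$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Recall Katz's theorem \cite[Appendix]{HR}. Let $Y$ be a separated scheme of
finite type over a finitely generated subring $R$ of $\C$. Suppose that a
polynomial $f$ satisfies $|Y(\F_q)|=f(q)$ for every homomorphism from $R$ to a
finite field $\F_q$. Then the weight filtration satisfies
\[
\sum_{i,j}(-1)^i\dim\gr_jH_c^i(Y_\C)\,u^j=f(u^2).
\]

\begin{theorem}\label{PsiPhi}
If $\sigma$ is generic, then $\Psi=\Phi|_{W_M}$.
\end{theorem}

\begin{proof}
Let $L\subset M$ be standard, choose $P$, and put $\cQ=\cQ_{L,P,\{\sigma\}}$.
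Take a finitely generated ring $R\subset\C$ containing $1/n$, a primitive $n$-th
root of unity, the entries of $\sigma$, and the inverses of the non-zero sums
occurring in the definition of genericity. Enlarge $R$ so that the principal
bundle $\cV\to\cQ$ is defined over it.

For any homomorphism $R\to\F_q$, the image of $\sigma$ is generic and $n$
divides $q-1$. By Lang's theorem and Lemma \ref{count},
\[
|\cQ(\F_q)|=|\cV(\F_q)|/|\Gb(\F_q)|=q^{d/2}[\Phi]_L(q).
\]
The rational function $t^{d/2}[\Phi]_L$ takes integer values at infinitely many
integers, so it is a polynomial. Katz's theorem and Proposition \ref{pure} give
\[
\sum_i(-1)^i\dim H_c^i(\cQ)\,u^i=u^d\,[\Phi]_L(u^2).
\]
Thus the odd cohomology of the nonsingular variety $\cQ$ vanishes, and
$\Pi^1(\cQ)=[\Phi]_L$. By (\ref{geom}), this says that $[\Psi]_L=[\Phi]_L$. Now
apply Lemma \ref{young} to $\Psi-\Phi|_{W_M}$.
\end{proof}

Let $(L,P,\Sigma)$ and $w$ be as in Theorem \ref{main}. Since $W_Lw\subset W_M$,
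Formula (\ref{geom}) and Theorem \ref{PsiPhi} give
\begin{equation}\label{final}
\Pi^w(\cQ_{L,P,\Sigma})=[\Psi]_{L,C,w}=[\Phi]_{L,C,w}=\HH_\om .
\end{equation}
For $w=1$ this shows that only integer powers of $t$ occur on the left. As
$d_\om$ is even, the odd intersection cohomology vanishes. Evaluating
(\ref{final}) at $t=q$ and using (\ref{char}) proves Theorem \ref{main}.\qed

\subsection{Application: proof of Theorem \ref{roots}}

We use Kac's theorem \cite{Kac}. The number of isomorphism classes of absolutely
indecomposable representations of a quiver over $\F_q$, of dimension $\vv$, is
given by a polynomial $\mathcal A_\vv\in\Z[t]$. It is zero unless $\vv$ is a
root. For a root it is monic of degree $1-\frac12(\vv,\vv)$, and this degree is
zero exactly for real roots. The triangularity argument below is of the kind
used in \cite{HLR3,L2}.

Let $\om$ be the multi-type of $(L,C,w)$. Let $P^\circ$, with standard Levi
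factor $L^\circ$, be the stabilizer of $k$ flags whose dimensions are given by
the legs of $\vv_\om$. For $P^\circ$, the orbits on $\cY$ are the isomorphism
classes of representations of $(\Gamma_\om,\vv_\om)$ with injective maps along
the legs, and $E_y$ is the endomorphism algebra. Every indecomposable
representation of dimension $\vv_\om$ has injective maps along the legs. Indeed,
its restriction to a leg together with the central vertex is a sum of interval
modules, and those that miss the central vertex split off from the whole
representation. Hence $a_{P^\circ}(q)=\mathcal A_{\vv_\om}(q)$, and Lemma
\ref{count}(a) gives $[\Phi]_{L^\circ}=\mathcal A_{\vv_\om}$.

Write $\Phi=\sum_\nu\HH_\nu\chi^\nu$, where $\nu$ runs over $k$-tuples of
partitions of $n$. Then $\HH_\nu$ is the function attached to the multi-type
$((1,\nu^1),\dots,(1,\nu^k))$. By Example \ref{alpha} and (\ref{char}),
$\HH_\nu(q)$ is a multiplicity, and so is non-negative, whenever $n$ divides
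$q-1$. By (\ref{dom}), the corresponding integer $d_\nu$ is strictly increasing
for the dominance order $\unlhd$.

We have $\HH_\om=\sum_\nu[\chi^\nu]_{L,C,w}\HH_\nu$. The coefficients are
products over the $k$ factors, so let us compute them for a single type
$(d_1,\omega^1)\cdots(d_r,\omega^r)$. In (\ref{wreath}), the tuple $(y_j)$ is
uniformly distributed as $x$ runs over $W_Lw$. The cycle lengths of $x$ are
those of the $y_j$ multiplied by $d_j$. Frobenius' formula for the Schur
functions \cite[I.7]{Mac} therefore yields
\[
\sum_\nu[\chi^\nu]_{L,C,w}\,s_\nu(\xi_1,\xi_2,\dots)
=\prod_js_{\omega^j}(\xi_1^{d_j},\xi_2^{d_j},\dots).
\]
Put $\lambda=\sum_jd_j\omega^j$, the partition with column lengths
$c_1,\dots,c_l$. The right side has integer coefficients, contains $\xi^\lambda$
with coefficient $1$, and has all its exponents dominated by $\lambda$. For the
triple $(L^\circ,0,1)$ it is the elementary symmetric function
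$e_{\lambda'}=\sum_\nu K_{\nu'\lambda'}s_\nu$. Returning to $k$ factors, we have
$d_\lambda=d_\om$ and
\[
\HH_\om=\HH_\lambda+\sum_{\nu\lhd\lambda}n_\nu\HH_\nu,\qquad
\mathcal A_{\vv_\om}=\HH_\lambda+\sum_{\nu\lhd\lambda}K_{\nu'\lambda'}\HH_\nu ,
\]
where the $n_\nu$ are integers and the products of Kostka numbers
$K_{\nu'\lambda'}$ are positive integers.

Every $\lambda$ arises from some $\om$. By induction, the second identity shows
that each $\HH_\lambda$ lies in $\Z[t]$ and has degree at most $d_\lambda/2$.
Hence $\HH_\om\in\Z[t]$, and $\HH_\om-\mathcal A_{\vv_\om}$ has degree less than
$d_\om/2$. If $\vv_\om$ is a root, $\HH_\om$ is therefore monic of degree
$d_\om/2$, and equals $1$ exactly when the root is real. If $\vv_\om$ is not a
root, the second identity forces $\HH_\nu(q)=0$ for all $\nu\unlhd\lambda$ and
all $q\equiv1\pmod n$, so that $\HH_\om=0$.

Finally, if $\om$ is admissible and split, then (\ref{final}) applies with
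$w=1$, and the coefficients of $\HH_\om$ are dimensions of vector spaces.\qed

\end{document}
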